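\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{df}{Definition}[section]
\newtheorem{teo}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{example}[df]{Example}

\newcommand{\cf}{\mathrel{\Box\!\!\rightarrow}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sens}{\mathrm{Sens}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Closest worlds for interventionist counterfactuals:\\ minimal change determines the third rung}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A causal Bayesian network fixes the first two rungs of Pearl's ladder of causation, but not the probabilities of counterfactuals. We show that a requirement of minimal change fixes these too. We consider all methods that assign probabilities to the counterfactuals of finite networks and commute with interventions, without assuming any functional form, symmetry or independence of errors. We prove a sharp isoperimetric lower bound on the probability that a small random change in a mechanism alters its outcome, and we show that exactly one continuous method attains it: the Gumbel-max model with independent errors. This is also the only method, continuous or not, that satisfies counterfactual stability, although stability is known to leave counterfactuals undetermined in a single network. Finally, we determine exactly which mediating variables can be hidden without changing its answers.
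\end{abstract}

\section{Introduction}

Pearl's ladder of causation \cite{Pea} separates three kinds of question. The first rung asks how often treated patients die. The second asks how often patients die if we make them take the treatment. The third asks whether a patient who was treated, and died, would have survived without it. When no confounder is hidden, the causal graph and a positive distribution of the data answer all questions of the first two kinds. The third seems to need the structural equations as well.

Barbero and Sandu \cite{BS} gave a semantics in which the three rungs can be compared. They used it to discuss Maudlin's objection \cite{Mau} that the last two rungs are not really distinct, and they asked how far into the third rung one can go with only a graph and data. If one insists on answers that hold in every compatible model, one cannot go very far. Complete algorithms tell which conjunctions of counterfactuals are identified by experiments \cite{SP}, and the Causal Hierarchy Theorem says that the second rung almost never determines the third \cite{BCII}.

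There is, however, an older idea about counterfactuals that these results do not use. According to Lewis \cite{Lew}, in supposing things to be different we should change as little as possible. Can this idea select one model among those that fit a network? The obvious attempt fails. Suppose that three treatments make an outcome uniformly distributed on $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$, respectively. Any two of these distributions can be coupled so that the outcomes differ with probability $1/2$. But the three outcomes are never all equal, so the three probabilities of disagreement add up to at least $2$. Closeness for one pair of worlds competes with closeness for another.

The purpose of this paper is to prove that the competition has a unique winner. By a \emph{method} we mean any rule that assigns counterfactual probabilities to every finite network, fits its distribution, and commutes with interventions. We show the following.
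\begin{itemize}
\item Perturb the log-probabilities of a mechanism by small independent, identically distributed amounts. To first order, the probability that its outcome changes has a lower bound valid for all continuous methods. Exactly one of them attains the bound, and it is the same for all such perturbations and all smooth positive priors on the mechanism (theorem \ref{thm:main}). It is the Gumbel-max model of Oberst and Sontag \cite{OS}, with independent errors.
\item Without continuity, this method is still the only one that satisfies the \emph{counterfactual stability} of \cite{OS}, and the only one that changes as little as possible when a single outcome is made less likely (theorem \ref{thm:stable}).
\end{itemize}
Both the form of the structural equations and the cross-world independence of their errors are conclusions here. The results concern networks without hidden confounders, and they say which counterfactuals a principle commits us to. They do not say that experiments can verify the principle.

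\textbf{Structure of the paper.} Section \ref{sec:prelim} defines networks and methods. Section \ref{sec:mech} reduces methods to mechanisms that serve all distributions at once. Section \ref{sec:closest} contains the uniqueness theorems, and section \ref{sec:comparison} compares them with earlier work. In section \ref{sec:variables} we classify the mediators that can be hidden, and in section \ref{sec:debate} we return to the ladder. The isoperimetric inequality is proved in the Appendix.

\section{Semantic preliminaries}\label{sec:prelim}

\subsection{Networks and populations}

A \textbf{signature} consists of a finite nonempty set $Dom$ of variables, taken from an infinite supply, and a finite nonempty range $Ran(V)$ for each of them. We write $\Delta(A)$ for the set of probability distributions on a finite set $A$, and $d(p,q)=1-\sum_i\min(p_i,q_i)$ for the total variation distance. The vectors $e_i$ form the standard basis of $\R^A$, and $\one$ is their sum.

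\begin{df}
A \textbf{network} $N$ consists of a signature, a directed acyclic graph on $Dom$, and a distribution $K_V(\cdot\mid w)\in\Delta(Ran(V))$ for each variable $V$ and each tuple $w$ of values of its parents $PA_V$. We call this distribution the \textbf{row} of $V$ at $w$.

A \textbf{unit} for $N$ is a tuple $f=(f_V)_{V\in Dom}$ of functions $f_V:Ran(PA_V)\to Ran(V)$. We call $f_V(w)$ the \textbf{response} of $V$ at $w$. A \textbf{population} is a probability distribution on the finite set of units.
\end{df}

Each unit has a unique \textbf{solution}, the assignment $s$ with $s(V)=f_V(s(PA_V))$ for all $V$. The language $\CO$ of \cite{BS} is built from atoms $V=v$ by Boolean connectives and counterfactuals $\mathbf X=\mathbf x\cf\alpha$. An atom is evaluated in the solution. A counterfactual is true of $f$ if $\alpha$ is true after the functions for $\mathbf X$ are replaced by the constants $\mathbf x$. A population thus gives a probability to every $\CO$ formula. Conversely, these probabilities determine the population, since $PA_V=w\cf V=v$ says that $f_V(w)=v$. A population with rational weights is a causal multiteam in the sense of \cite{BS}, with an additional exogenous variable that lists the units and does not occur in formulas.

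\subsection{Methods}

Let $W$ be a variable of a network $N$ with at least two variables, and let $x\in Ran(W)$. We write $N[W=x]$ for the network obtained by deleting $W$ and substituting $x$ for it in the rows of its children. The unit $f[W=x]$ is obtained from $f$ in the same way.

\begin{df}
A \textbf{method} $L$ assigns to each network $N$ a population $L(N)$ such that, if $f$ has law $L(N)$, then:
\begin{enumerate}
\item[\rm(M1)] the solution of $f$ equals $s$ with probability $\prod_V K_V(s(V)\mid s(PA_V))$;
\item[\rm(M2)] $f[W=x]$ has law $L(N[W=x])$, for all $W$ and $x$.
\end{enumerate}
\end{df}

Condition (M2) says that $W=x\cf\alpha$ has the same probability in $N$ as $\alpha$ has in the intervened network, whenever $\alpha$ does not mention $W$. By iterating it and applying (M1), we see that all methods give the usual probabilities to $do$ expressions. In particular, $f_V(w)$ has law $K_V(\cdot\mid w)$.

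There are many methods. One may make all responses independent, as in \cite{GH}. One may order each range and apply the quantile functions of the rows of $V$ to a single uniform variable. Nothing in the definition requires the functions $f_V$ to be mutually independent, or a method to ignore the names of variables and values.

\subsection{The Gumbel-max method}

\begin{df}
Let $\xi^V_i$, for $V\in Dom$ and $i\in Ran(V)$, be independent exponential variables of mean $1$. The population $\Gamma(N)$ is the law of the unit
\[
f_V(w)=\argmin_i\frac{\xi^V_i}{K_V(i\mid w)}=\argmax_i\big(\log K_V(i\mid w)+G^V_i\big),
\]
where the $G^V_i=-\log\xi^V_i$ are independent standard Gumbel variables.
\end{df}

Suppose that rows $p^1,\dots,p^k$ of $V$ all give positive probability to $i$. Their responses all equal $i$ when $\xi^V_j>\xi^V_i\max_l(p^l_j/p^l_i)$ for every $j\ne i$. Integrating over $\xi^V_i$ gives a known formula (cf.\ \cite{MJ}):
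\begin{equation}\label{eq:agree}
P(\text{all $k$ responses equal }i)=\Big(\sum_j\max_l\frac{p^l_j}{p^l_i}\Big)^{-1}.
\end{equation}
The case $k=1$ and the independence of the $f_V$ give (M1), and (M2) is immediate. So $\Gamma$ is a method.

The vector $\xi^V/\sum_i\xi^V_i$ is uniform on a simplex. The weight of a unit is therefore a product of relative volumes of polytopes, which are rational polytopes if $N$ is rational. Thus $\Gamma$ sends rational networks to finite causal multiteams.

\section{The level of mechanisms}\label{sec:mech}

Call a method \textbf{coherent} if, in every network, two equal rows of a variable have almost surely equal responses. Call it \textbf{continuous} if for all $n$ and $\eta>0$ there is $\delta>0$ with the following property: in every network, two rows of an $n$-valued variable at distance less than $\delta$ have different responses with probability less than $\eta$. Continuous methods are coherent. The quantile method is continuous. So is $\Gamma$, since by \eqref{eq:agree} the responses to $p$ and $q$ agree with probability at least $(1-d(p,q))/(1+d(p,q))$.

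A single network has finitely many rows. The next lemma shows that a coherent method must nevertheless behave as if every variable were prepared to respond to every distribution. For a subfield $\K$ of $\R$, let $\Delta_\K(A)=\Delta(A)\cap\K^A$.

\begin{lem}[Switching]\label{lem:switch}
Let $L$ be a coherent method.
\begin{enumerate}[\rm(a)]
\item Given $V$, its range and two rows $p,q$, the joint law of the responses to $p$ and $q$ is the same in all networks in which $V$ has these rows. We call it the \textbf{pair law}, and we write $c_V(p,q)$ for the probability that the two responses differ.
\item Let $N$ be a network with entries in a countable subfield $\K$. There are random variables $\Phi_V(p)$, for $V\in Dom$ and $p\in\Delta_\K(Ran(V))$, such that:
\begin{enumerate}[\rm(i)]
\item the unit $f_V(w)=\Phi_V(K_V(\cdot\mid w))$ has law $L(N)$;
\item for any choice of one $p_V$ for each $V$, the $\Phi_V(p_V)$ are independent, with laws $p_V$;
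\item $(\Phi_V(p),\Phi_V(q))$ has the pair law.
\end{enumerate}
\item If $L$ is continuous, the pair law is continuous in $(p,q)$. Moreover, $\Phi_V$ extends to a jointly measurable process on $\Delta(Ran(V))$ such that $\Phi_V(p)$ has law $p$ and {\rm(iii)} holds.
\end{enumerate}
\end{lem}

\begin{proof}
By a \emph{switch} we mean a new parentless variable with range $\{0,1\}$ that takes the value $0$ with probability $1$.

(a) Let $V$ have rows $p$ at $w$ and $q$ at $w'$. Add a switch $S$ as a parent of $V$. Keep the old rows for $S=0$, and let all rows for $S=1$ be $q$. By (M2), the original pair of responses has the law of $(f_V(w,0),f_V(w',0))$. By coherence, this pair equals $(f_V(w,0),f_V(w,1))$ almost surely. Now fix all variables other than $S$ and $V$, giving the old parents of $V$ the values $w$. By (M2), the pair has the law that $L$ assigns in the network $S\to V$ with rows $p,q$. Any two networks can be treated with the same $S$.

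(b) Enumerate as $(p^t_V)_{V\in Dom}$, $t\ge1$, all ways of choosing one element of $\Delta_\K(Ran(V))$ for each $V$. Let $N_0=N$. Obtain $N_t$ from $N_{t-1}$ by adding a switch $S_t$ as a parent of every variable $V$ of $N$. The rows for $S_t=0$ are the old ones, and all rows of $V$ for $S_t=1$ are $p^t_V$. Then $N_t[S_t=0]=N_{t-1}$. By (M2) and Kolmogorov's extension theorem, there are units $f^t$ with laws $L(N_t)$, on one probability space, such that $f^t[S_t=0]=f^{t-1}$.

Every $p\in\Delta_\K(Ran(V))$ is a row of $V$ in some $N_t$. Let $\Phi_V(p)$ be the corresponding response. By coherence, it is almost surely independent of the choices made, and (i) and (iii) follow. For (ii), fix $S_t=1$ and $S_1=\dots=S_{t-1}=0$ in $N_t$. In the resulting network all rows of $V$ equal $p^t_V$, so the solution is $(\Phi_V(p^t_V))_V$. Apply (M2) and (M1).

(c) Any finitely many rows occur together in some network. Hence $c_V$ is a pseudometric, and the pair laws for $(p,q)$ and $(p',q')$ are at distance at most $c_V(p,p')+c_V(q,q')$. This proves continuity. Choose Borel maps $r_k$ from $\Delta(Ran(V))$ to finite subsets of $\Delta_\K(Ran(V))$, with $r_k(p)\to p$ and $c_V(p,r_k(p))\le2^{-k}$. For each $p$, the sequence $\Phi_V(r_k(p))$ is almost surely eventually constant, by the Borel--Cantelli lemma. Let $\Phi_V(p)$ be its eventual value, or a fixed value if there is none. The required laws pass to the limit.
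\end{proof}

We need two further lemmas. They will let us derive an additive structural equation and then identify its noise.

\begin{lem}\label{lem:additive}
Let $A$ be finite, let $D\subseteq\R^A$ be dense, and let $\varphi:D\to A$ be onto. Suppose that $u_i-u_j\ge v_i-v_j$ whenever $\varphi(u)=i$ and $\varphi(v)=j$. Fix $0\in A$ and put
\[
\theta_{ij}=\inf\{u_i-u_j:\varphi(u)=i\},\qquad \gamma_j=\theta_{0j}.
\]
Then $\gamma\in\R^A$, and for each $u\in D$ the value $\varphi(u)$ maximizes $u_i+\gamma_i$.
\end{lem}

\begin{proof}
The hypotheses show that each $\theta_{ij}$ is finite and that $\theta_{ij}+\theta_{ji}\ge0$. The closed sets $C_i=\{u:u_i-u_j\ge\theta_{ij}\text{ for all }j\}$ cover $D$, and hence cover $\R^A$.

Consider a cycle of two or three distinct indices. If the sum of $\theta$ along it were positive, we could choose the coordinates on the cycle so that $u_i-u_j<\theta_{ij}$ for each step $(i,j)$. Making the other coordinates sufficiently negative would give a point in no $C_i$. So all these sums are at most $0$. The cycles of length two give $\theta_{ij}=-\theta_{ji}$. The two orientations of a triangle then show that its sum is $0$. Hence $\theta_{ij}=\gamma_j-\gamma_i$, and $C_i$ is the set where $i$ maximizes $u_i+\gamma_i$.
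\end{proof}

For $u\in\R^A$, let $\pi(u)\in\Delta(A)$ be given by $\pi_i(u)=e^{u_i}/\sum_je^{u_j}$.

\begin{lem}\label{lem:law}
Let $\gamma^V\in\R^{A_V}$ be finitely many random vectors, and fix a value $0$ in each $A_V$. Suppose that, for a dense set of tuples $(u^V)_V$, there are independent random variables with laws $\pi(u^V)$ which almost surely maximize $u^V_i+\gamma^V_i$. Then the differences $\gamma^V_j-\gamma^V_0$ have the same joint law as the differences $G^V_j-G^V_0$ of independent standard Gumbel variables.
\end{lem}

\begin{proof}
Put $x^V_j=u^V_0-u^V_j$ for $j\ne0$. All the maximizers equal $0$ with probability
\[
H(x)=\prod_V\Big(1+\sum_{j\ne0}e^{-x^V_j}\Big)^{-1}.
\]
This event occurs if $\gamma^V_j-\gamma^V_0<x^V_j$ for all $V$ and $j\neq0$, and only if the corresponding weak inequalities hold. Since $H$ is continuous and these $x$ are dense, $H$ is the joint distribution function of the differences. The same argument applies to $G$.
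\end{proof}

\section{Closest worlds}\label{sec:closest}

\subsection{Stability}

We begin with two exact principles. In both, $p$ and $q$ range over the rows of a variable $V$, at $w$ and $w'$ respectively, in an arbitrary network.

\begin{df}
A method is \textbf{stable} if, for $i\neq j$,
\begin{equation}\label{eq:stable}
p_iq_j\le p_jq_i\quad\Longrightarrow\quad P\big(f_V(w)=i,\ f_V(w')=j\big)=0.
\end{equation}
It is \textbf{conservative} if $P(f_V(w)\ne f_V(w'))=d(p,q)$ whenever $q$ is obtained from $p$ by multiplying one entry by some $\lambda\in[0,1]$ and renormalizing.
\end{df}

Stability is the condition of \cite{OS}: an outcome can only be displaced by one whose odds against it have improved. Since no coupling disagrees with probability less than $d(p,q)$, a conservative method changes as little as possible in the simplest case. Both properties imply coherence.

\begin{teo}\label{thm:stable}
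For a method $L$, the following are equivalent:
\begin{enumerate}[\rm1.]
\item $L$ is conservative;
\item $L$ is stable;
\item $L=\Gamma$.
\end{enumerate}
\end{teo}

\begin{proof}
$3\Rightarrow1$) Suppose that the weight of $k$ is lowered. If the response to $p$ is not $k$, it is also the response to $q$. If the response to $q$ is $k$, it is also the response to $p$. So the responses differ with probability $p_k-q_k=d(p,q)$.

In the other two implications we fix $N$ and apply lemma \ref{lem:switch}(b). We allow nonzero vectors of nonnegative weights in $\K$ as arguments of $\Phi_V$, by normalizing them. Since $\K$ is countable, we may discard one null set and assume that the constraints below hold for all arguments at once, and that no value of weight zero is ever chosen.

$1\Rightarrow2$) If two responses agree with probability $1-d(p,q)$, they agree on each $i$ with probability $\min(p_i,q_i)$. When the weight of $k$ is lowered, this equals $p_i$ for every $i\ne k$. So a response is preserved when the weights of other values are lowered, one at a time.

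Now let $p_iq_j\le p_jq_i$. We may assume $p_i,q_j>0$, and then $p_j,q_i>0$. Up to a scalar, $r=q_ie_i+q_je_j$ is obtained from $p$ by lowering weights other than that of $i$. It is also obtained from $q$ by lowering weights other than that of $j$. Thus $\Phi_V(p)=i$ and $\Phi_V(q)=j$ would give $\Phi_V(r)$ two different values.

$2\Rightarrow3$) Let $D$ be the dense set of vectors $u$ with all $e^{u_i}\in\K$, and put $\varphi(u)=\Phi_V(\pi(u))$. This function is almost surely onto, since $\pi_i(u)$ can be arbitrarily close to $1$. By stability, it satisfies the other hypothesis of lemma \ref{lem:additive}. We obtain a random vector $\gamma^V$, measurable because $D$ is countable.

By lemma \ref{lem:switch}(b)(ii) and lemma \ref{lem:law}, the differences of the $\gamma^V$ are jointly distributed as those of independent Gumbel variables. In particular, there are almost surely no ties, and
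\begin{equation}\label{eq:argmax}
\Phi_V(p)=\argmax_i(\log p_i+\gamma^V_i)
\end{equation}
for all strictly positive $p$.

Suppose that $p$ has zeros, that $\Phi_V(p)=i$, and that the maximizer in \eqref{eq:argmax} is $j\neq i$. Replace the zeros by sufficiently small positive elements of $\K$. The resulting $q$ has $\Phi_V(q)=j$ and $p_iq_j=p_jq_i$, contrary to stability. So \eqref{eq:argmax} holds for all $p$. Its right-hand side depends only on the differences of $\gamma^V$, and lemma \ref{lem:switch}(b)(i) gives $L(N)=\Gamma(N)$.
\end{proof}

For a rational network the proof uses only rational networks. The theorem therefore also holds within multiteam semantics proper.

\begin{example}\rm
Let a randomly assigned treatment have death rate $a>0$, against $b$ without it. By \eqref{eq:agree}, a patient dies in both cases with probability $\min(a,b)$. So a treated patient who died would have survived with probability $\max(0,1-b/a)$, the lower bound of \cite{TP}.

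For three outcomes, consider the rows $p=(0.2,0.3,0.5)$ and $q=(0.2,0.2,0.6)$ from \cite{HS}. Within this one network, stability allows the probability $x$ of moving from the second outcome to the first to be anything in $[0,0.1]$. A stable \emph{method} has no such freedom. By \eqref{eq:agree}, both responses are the first outcome with probability $2/11$, and hence $x=1/5-2/11=1/55$.
\end{example}

\subsection{Unchanged odds}

Stability prescribes the direction in which outcomes move. Beyond the binary case, even this direction can be derived.

\begin{prop}\label{prop:odds}
Suppose that a method $L$ satisfies the conclusion of \eqref{eq:stable} whenever $p_iq_j=p_jq_i$. Then $L(N)=\Gamma(N)$ for every network whose variables have at least three values.
\end{prop}

\begin{proof}
The method is coherent. Take $\Phi=\Phi_V$ with the conventions of the previous proof. It suffices to prove that $\Phi$ is stable. For $i\ne j$ put
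\[
R_{ij}=\{t\in\K_{>0}:\Phi(te_i+e_j)=i\}.
\]
Then $P(t\in R_{ij})=t/(1+t)$, and $t\in R_{ij}$ if and only if $1/t\notin R_{ji}$. Comparing $p$ with $p_ie_i+p_je_j$, we see that
\begin{equation}\label{eq:beats}
\Phi(p)=i\text{ and }p_j>0\quad\Longrightarrow\quad p_i/p_j\in R_{ij}.
\end{equation}
Let $i,j,k$ be distinct, $s\in R_{ij}$ and $t\in R_{jk}$. By \eqref{eq:beats}, $\Phi(st\,e_i+te_j+e_k)$ is neither $j$ nor $k$. So it is $i$, and $st\in R_{ik}$.

Fix $s<s'$, and consider the event that $s\in R_{ij}$ and $s'\notin R_{ij}$. On this event $t\in R_{jk}$ implies $st\in R_{ik}$, and then $\rho t\in R_{jk}$, where $\rho=s/s'<1$. Iterating, the event has probability at most
\[
P(t\notin R_{jk})+P(\rho^lt\in R_{jk})\le\frac1{1+t}+\rho^lt
\]
for all $t$ and $l$. Letting first $l$ and then $t$ tend to infinity shows that it is null. So $R_{ij}$ is almost surely closed upwards.

Finally, let $\Phi(p)=i$, $\Phi(q)=j$ and $p_iq_j\le p_jq_i$. All four entries are positive. By \eqref{eq:beats} and upward closure, $q_i/q_j\in R_{ij}$. But \eqref{eq:beats} also gives $q_j/q_i\in R_{ji}$, a contradiction.
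\end{proof}

\subsection{Least sensitivity}

The principles above single out particular pairs of rows, and a rival method might hope to do better on the others. We now compare methods on changes that affect all the probabilities at once.

Let $V$ have range $\{1,\dots,n\}$, with $n\ge2$. A \textbf{test} consists of two independent random vectors in $\R^n$:
\begin{itemize}
\item a vector $u$, whose density $\psi$ is everywhere positive and $C^1$, with integrable gradient;
\item a vector $g$, whose coordinates are independent, identically distributed, integrable and not almost surely constant.
\end{itemize}
We think of $\pi(u)$ as the actual row, and of $\pi(u+\varepsilon g)$ as the row after a small change that favours no value in particular. The \textbf{sensitivity} of a continuous method is
\[
\Sens(L,V)=\liminf_{\varepsilon\downarrow0}\frac1\varepsilon\,\E\,c_V\big(\pi(u),\pi(u+\varepsilon g)\big).
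\]
We also put
\[
m=\E|g_1-g_2|,\qquad B=\frac m2\,\E\Big[1-\sum_i\pi_i(u)^2\Big].
\]

\begin{teo}[Closest-world theorem]\label{thm:main}
Every continuous method $L$ satisfies $\Sens(L,V)\ge B$, for every variable and every test. The method $\Gamma$ always attains equality. Conversely, if for every variable and every range with at least two values there is a test for which $L$ attains equality, then $L=\Gamma$.
\end{teo}

The core of the theorem concerns a single structural equation. A \textbf{sampler} is a measurable map $\Phi:\Omega\times\R^n\to\{1,\dots,n\}$, where $\Omega$ is a probability space, such that $\Phi(\omega,u+t\one)=\Phi(\omega,u)$ for all $t$, and $\Phi(\cdot,u)$ has law $\pi(u)$ for each $u$. It is a random partition of $\R^n$, and its sensitivity measures the area of the interfaces.

\begin{teo}[Isoperimetric inequality]\label{thm:iso}
For every sampler and every test, with $\omega$ independent of $(u,g)$,
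\[
\liminf_{\varepsilon\downarrow0}\frac1\varepsilon\,P\big(\Phi(\omega,u)\ne\Phi(\omega,u+\varepsilon g)\big)\ge B.
\]
Equality holds if and only if there is a random vector $\gamma$ such that $\Phi(\omega,u)$ maximizes $u_i+\gamma_i(\omega)$ for almost all $(\omega,u)$. In that case the differences of $\gamma$ are distributed as those of independent standard Gumbel variables.
\end{teo}

The proof is in the Appendix.

\begin{proof}[Proof of theorem \ref{thm:main}]
By lemma \ref{lem:switch}(c), $\Phi_V(\pi(u))$ is a sampler whose sensitivity is $\Sens(L,V)$. Theorem \ref{thm:iso} gives the inequality, and it gives equality for $\Gamma$.

Suppose that equality holds for $L$. For all $u$ outside a null set, $\Phi_V(\pi(u))$ almost surely maximizes $u_i+\gamma_i$. If $u,v$ are outside this set and $u_i-u_j<v_i-v_j$, the responses to $\pi(u)$ and $\pi(v)$ are therefore $i$ and $j$ with probability zero. Every pair of rows with $0<p_iq_j\le p_jq_i$ is a limit of such pairs, and \eqref{eq:stable} is trivial if $p_iq_j=0$. By continuity of the pair law, $L$ is stable. Theorem \ref{thm:stable} gives $L=\Gamma$.
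\end{proof}

\section{Comparison with earlier work}\label{sec:comparison}

Oberst and Sontag \cite{OS} introduced the Gumbel-max structural model and proved it stable. Haugh and Singal \cite{HS} answered negatively the question whether it is the only stable model of a given network; see \cite{Lor} for other alternatives to it. Theorem \ref{thm:stable} shows that the answer becomes positive once the models of different networks must agree under intervention.

Ravfogel et al.\ \cite{Rav}, building on Yellott \cite{Yel}, obtain uniqueness by assuming that outcomes maximize a score plus independent noise. Lemma \ref{lem:law} is the classical step of identifying such noise from choice probabilities. Here the additive form is derived. Lemma \ref{lem:additive} is a version of the passage from monotone choices to prices in mechanism design \cite{SY}, and the use of triples in proposition \ref{prop:odds} recalls the proof of Arrow's theorem. The idea of enlarging a graph so that a cross-world question becomes an interventional one is due to Robins and Richardson \cite{RR}. Our switches give independence only for one row of each variable at a time. Independence of the entire functions $f_V$ then follows from additivity.

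Samplers are also studied under the name of correlated sampling. The bound $2d/(1+d)$ on disagreement is optimal in the worst case \cite{Bav,AS}, but several different samplers attain it. Moulton and Jiang \cite{MJ} proved that no sampler improves on Gumbel-max for one pair without losing on another. Theorem \ref{thm:iso} says that, to first order, every such exchange is a strict loss on average. We know of no earlier result of this kind. Its proof adapts the paired calibrations of Lawlor and Morgan \cite{LM}. Mirzakhani and Vondr\'ak \cite{MV} proved a related minimality theorem for partitions of a simplex with boundary conditions. In our problem the partition is random, and its prescribed marginals take the place of boundary conditions.

\section{The choice of variables}\label{sec:variables}

A modeller may include an intermediate variable or leave it out. Let $\kappa=(\kappa_a)_{a\in A}$ be a family of distributions on a finite set $C$, with $|A|\ge2$. Consider a network in which $Y$ has range $A$, its only child $V$ has range $C$, the only parent of $V$ is $Y$, and the rows of $V$ are the $\kappa_a$. To \textbf{hide} $Y$ is to delete it, give its parents to $V$, and replace each row $p$ of $Y$ by the row $p\kappa=\sum_ap_a\kappa_a$ of $V$. We call $\kappa$ \textbf{harmless} if, in all such networks, hiding $Y$ preserves the $\Gamma$-probability of every formula that does not mention $Y$.

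\begin{teo}\label{thm:hide}
The family $\kappa$ is harmless if and only if one of the following holds:
\begin{enumerate}[\rm1.]
\item all the $\kappa_a$ are equal;
\item their supports are pairwise disjoint;
\item $A=\{0,1\}$, up to renaming, and $\kappa_1(b)/\kappa_0(b)$ takes at most two values in $[0,\infty]$ on the union of the supports.
\end{enumerate}
\end{teo}

\begin{proof}
Let $Y(p)=\argmin_a\zeta_a/p_a$ and $Z(r)=\argmin_b\xi_b/r_b$, with all the exponential variables independent. Write $Z_a=Z(\kappa_a)$. Any finite list of distributions can be the rows of $Y$. So $\kappa$ is harmless if and only if the processes $Z_{Y(p)}$ and $Z(p\kappa)$ have the same finite-dimensional laws.

$\Leftarrow$) Case 1 is immediate. In case 2, put $M_a=\min_b\xi_b/\kappa_a(b)$. These are independent exponential variables of mean $1$, and they are independent of $(Z_a)_a$. Since $Z(p\kappa)=Z_a$ for the $a$ that minimizes $M_a/p_a$, the laws agree.

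In case 3 we may suppose that the ratio takes two values. Grouping the elements of $C$ by their ratio factors $\kappa$ as a family of distributions on $\{0,1\}$, followed by a family with disjoint supports. By case 2 we may thus assume $C=\{0,1\}$. Both processes are then binary and monotone in $p_1$, in the same direction, and they have the same marginals. This determines their finite-dimensional laws.

$\Rightarrow$) First let $A=\{0,1\}$, and suppose that the ratio takes three values, at $b_0,b_1,b_2$ in increasing order. The value $Z(p\kappa)$ maximizes $p\cdot x_b$, where $x_b=(\kappa_0(b),\kappa_1(b))/\xi_b$. Choose the $\xi_b$ so that $x_{b_0}$ and $x_{b_2}$ lie on the line $x+y=1$, the point $x_{b_1}$ lies just beyond it, and all other points are near the origin. Then $p=(1,0),(\frac12,\frac12),(0,1)$ give three different values. This persists on an open set of vectors $\xi$, so it has positive probability. But $Z_{Y(p)}$ takes at most two values.

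Now let $|A|\ge3$, and let $a,a',a''$ be distinct. Put $p=(e_a+e_{a''})/2$, $q=(e_{a'}+e_{a''})/2$ and $r=(p+q)/2$. The event
\[
\zeta_{a''}/2<\zeta_a,\zeta_{a'}<\zeta_{a''}
\]
has positive probability, and on it $(Y(p),Y(q),Y(r))=(a,a',a'')$. On the other hand, $Z(p\kappa)=Z(q\kappa)$ implies that $Z(r\kappa)$ has the same value, because it maximizes an average of the same linear functions. By independence, harmlessness therefore gives $P(Z_a=Z_{a'}\ne Z_{a''})=0$.

Suppose that two supports share an element $b$. By \eqref{eq:agree}, all supports contain $b$, and for all distinct $a,a',a''$ and all $z\in C$,
\begin{equation}\label{eq:three}
\frac{\kappa_{a''}(z)}{\kappa_{a''}(b)}\le\max\Big(\frac{\kappa_a(z)}{\kappa_a(b)},\frac{\kappa_{a'}(z)}{\kappa_{a'}(b)}\Big).
\end{equation}
Hence an element of one support belongs to two, and so to all. Thus \eqref{eq:three} holds for all $b,z$ in the common support. It says that the largest of the three ratios occurs twice. Exchanging $b$ and $z$ shows that the smallest also occurs twice. So the ratios are equal, and all the $\kappa_a$ coincide.
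\end{proof}

Hiding a common cause can do more harm. Let $U$ be a fair coin, let $X$ be a binary treatment, and let $V=X+U$ modulo $2$. Changing $X$ always changes $V$. Once $U$ is hidden, the two rows of $V$ are equal, and a coherent method says that changing $X$ never changes $V$. If we also observe a second effect of $U$ that copies its value, experiments refute this answer. So the principles of section \ref{sec:closest} cannot be imposed unchanged on confounded models.

\section{The debate on the ladder of causation}\label{sec:debate}

Pearl's reply to Maudlin, as reported in \cite{BS}, is that the third rung needs the functional form of the causal laws, while the second does not. Our results show what can replace that information. Suppose that a network is taken as a complete description, so that its remaining randomness is chance and does not stand for unmeasured causes. Suppose also that counterfactuals obey minimal change, in any of the three senses of section \ref{sec:closest}. Then there is nothing further to choose. Every formula of $\CO$ has a probability computable from the network, and so does every Pearl counterfactual whose condition has positive probability. To this extent Maudlin is right, and the methods of the second rung have exactly one extension to the third.

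Theorem \ref{thm:hide} shows what remains of Pearl's distinction. The probabilities of the second rung are preserved whenever a mediator is hidden. Those of the third are preserved in all networks only in three exceptional cases. Since the closest-world method is unique, this dependence on the choice of variables cannot be removed by a better implementation of the same principles.

\section{Conclusions}

We have seen that stability, exact minimal change for a single outcome, and least sensitivity to random perturbations all select the same counterfactuals in every finite causal Bayesian network. They force an additive structural equation, the law of its noise, and the independence of the errors of different variables. For rational networks the result is a finite causal multiteam.

Two questions remain open. Theorem \ref{thm:iso} is a first-order statement, and we do not know how far it extends to perturbations of fixed size. We also do not know whether some weaker principle of minimal change selects a unique model in the presence of hidden confounders.

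\appendix

\section{Proof of the isoperimetric inequality}

We use the structure theorem for partitions of finite perimeter \cite[Theorems 3.59, 3.61 and 4.17]{AFP}, in the following form. Suppose that $\R^n$ is partitioned into finitely many sets $A_i$, whose indicators $\chi_i$ have locally bounded variation. Then there are pairwise disjoint Borel sets $\Sigma_{ij}$, for $i<j$, carrying Borel unit vector fields $\nu_{ij}$, such that the distributional gradients are
\begin{equation}\label{eq:structure}
D\chi_i=\sum_{j\ne i}\nu_{ij}\,\HH|_{\Sigma_{ij}}.
\end{equation}
Here $\Sigma_{ji}=\Sigma_{ij}$, $\nu_{ji}=-\nu_{ij}$, and $\HH$ is Hausdorff measure. We write the coordinates of a normal vector as superscripts.

\begin{lem}\label{lem:exchange}
Let $\nu\cdot\one=0$ and $i\ne j$. Then $\E|\nu\cdot g|\ge\frac m2(\nu^i-\nu^j)$. Equality holds only if $\nu$ is a nonnegative multiple of $e_i-e_j$.
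\end{lem}

\begin{proof}
Write $\nu=a(e_i-e_j)+r$, where $a=(\nu^i-\nu^j)/2$. Then $r^i=r^j$ and $r\cdot\one=0$. Exchanging $g_i$ and $g_j$ preserves both the law of $g$ and the value $r\cdot g$. Since $\frac12(|x+y|+|y-x|)=\max(|x|,|y|)$, we get
\[
\E|\nu\cdot g|=\E\max\big(|a|\,|g_i-g_j|,\ |r\cdot g|\big)\ge|a|m\ge am.
\]
If equality holds, then $a\ge0$, and $|r\cdot h|\le a|h_i-h_j|$ for all $h$ in the support of $g$. Take $s\ne t$ in the support of $g_1$. For $k\notin\{i,j\}$, the vector $h=s\one+(t-s)e_k$ is in the support of $g$, and it gives $r^k=0$. It follows that $r=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:iso}]
Write $S$ for the lower limit in the statement.

\emph{1) Additive samplers attain the bound.} Suppose that $\Phi$ maximizes $u_i+\gamma_i$ almost everywhere. By lemma \ref{lem:law}, $\gamma$ has Gumbel differences. Both $u$ and $u+\varepsilon g$ have densities, so null sets do not matter. With $p=\pi(u)$, formula \eqref{eq:agree} gives the conditional probability of disagreement as
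\[
1-\sum_i\frac{p_i}{\sum_jp_j\max(1,e^{\varepsilon(g_j-g_i)})}=\varepsilon\sum_{i\neq j}p_ip_j(g_j-g_i)_++o(\varepsilon).
\]
The left-hand side is at most $\varepsilon(\max_ig_i-\min_ig_i)$, and $\E(g_j-g_i)_+=m/2$. Dominated convergence gives $S=B$.

\emph{2) Finite sensitivity gives finite perimeter.} Now let $\Phi$ be arbitrary. We may assume $S<\infty$. Choose $\varepsilon_k\downarrow0$ along which the lower limit is attained. Let $\chi_i$ be the indicator of $A_i=\{u:\Phi(\omega,u)=i\}$, and put
\[
\Lambda(\omega,h)=\liminf_k\frac1{2\varepsilon_k}\sum_i\int\psi(u)\,|\chi_i(u+\varepsilon_kh)-\chi_i(u)|\,du.
\]
By Fatou's lemma, $\E\Lambda(\omega,g)\le S$. Thus $\bar\Lambda(\omega)=\E_g\Lambda(\omega,g)$ is almost surely finite. Fix such an $\omega$.

The difference quotients converge to $\partial_h\chi_i$ as distributions. Test them against $\psi\eta$, where $\eta\in C^1_c(\R^n)$ and $|\eta|\le1$. Since $\psi$ is locally bounded away from zero, we find that whenever $\Lambda(\omega,h)<\infty$, each $\partial_h\chi_i$ is a Radon measure and
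\begin{equation}\label{eq:lsc}
\frac12\sum_i\int\psi\,d|\partial_h\chi_i|\le\Lambda(\omega,h).
\end{equation}
These $h$ have full measure for the law of $g$. Their linear span therefore contains the support of $g$, and together with $\one$ they span $\R^n$. Also $\partial_\one\chi_i=0$. Hence each $\chi_i$ has locally bounded variation, and $\int\psi\,d|D\chi_i|<\infty$. So \eqref{eq:structure} applies, with $\nu_{ij}\cdot\one=0$ almost everywhere on $\Sigma_{ij}$.

\emph{3) The calibration.} By \eqref{eq:structure}, \eqref{eq:lsc} and lemma \ref{lem:exchange},
\begin{align*}
\bar\Lambda(\omega)&\ge\sum_{i<j}\int_{\Sigma_{ij}}\psi\,\E_g|\nu_{ij}\cdot g|\,d\HH\\
&\ge\frac m2\sum_{i<j}\int_{\Sigma_{ij}}\psi\,(\nu_{ij}^i-\nu_{ij}^j)\,d\HH\\
&=\frac m2\sum_i\int\psi\,d(\partial_i\chi_i)=-\frac m2\sum_i\int\chi_i\,\partial_i\psi\,du.
\end{align*}
The last equality follows by multiplying $\psi$ by cutoff functions, since $\psi$ and $\nabla\psi$ are integrable and $\int\psi\,d|D\chi_i|<\infty$.

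The final expression is bounded and measurable in $\omega$. Its expectation is the same for all samplers, because $\E_\omega\chi_i(u)=\pi_i(u)$. As $\partial_i\pi_i=\pi_i(1-\pi_i)$, we obtain
\[
S\ge\E\bar\Lambda\ge-\frac m2\sum_i\int\pi_i\,\partial_i\psi\,du=\frac m2\int\psi\sum_i\pi_i(1-\pi_i)\,du=B.
\]

\emph{4) The case of equality.} Suppose that $S=B$. For almost every $\omega$, both inequalities in the first display of step 3 are equalities. Since $\psi>0$, lemma \ref{lem:exchange} gives $\nu_{ij}=(e_i-e_j)/\sqrt2$ almost everywhere on $\Sigma_{ij}$. By \eqref{eq:structure}, $\partial_h\chi_i\ge0$ whenever $h_i=\max_kh_k$. For such $h$ we have $\chi_i(\cdot+h)\ge\chi_i$ almost everywhere.

Let $A_i^*$ be the set of points at which $A_i$ has Lebesgue density $1$. These sets are disjoint, and their union $D$ has full measure, so it is dense. By what we have just shown,
\begin{equation}\label{eq:monotone}
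A_i^*+h\subseteq A_i^*\qquad\text{whenever }h_i=\max_kh_k.
\end{equation}
Each $A_i^*$ is almost surely nonempty. Indeed, the probability that $A_i$ is null is at most the average of $1-\pi_i$ over any ball, and this can be made arbitrarily small.

Suppose that $u\in A_i^*$, $v\in A_j^*$ and $u_i-u_j<v_i-v_j$. Let $z$ agree with $v$ in coordinates $i$ and $j$, and let its other coordinates be sufficiently negative. Then $z-u$ has its largest coordinate at $i$, and $z-v$ has a largest coordinate at $j$. By \eqref{eq:monotone}, $z\in A_i^*\cap A_j^*$, which is impossible.

So lemma \ref{lem:additive} applies to the function on $D$ that equals $i$ on $A_i^*$. It gives $\gamma(\omega)$ such that $\Phi(\omega,u)$ maximizes $u_i+\gamma_i(\omega)$ for almost all $u$. Finally, $\gamma$ is measurable by Fubini's theorem, because $\theta_{ij}<t$ holds exactly when $A_i\cap\{u:u_i-u_j<t\}$ has positive measure. Its law was identified in step 1.
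\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{AS} O.~Angel and Y.~Spinka. Pairwise optimal coupling of multiple random variables. arXiv:1903.00632, 2019.

\bibitem{BS} F.~Barbero and G.~Sandu. Multiteam semantics for interventionist counterfactuals: probabilities and causation. arXiv preprint, 2023.

\bibitem{BCII} E.~Bareinboim, J.~D. Correa, D.~Ibeling and T.~Icard. On Pearl's hierarchy and the foundations of causal inference. In \emph{Probabilistic and Causal Inference: The Works of Judea Pearl}. ACM, 2022.

\bibitem{Bav} M.~Bavarian, B.~Ghazi, E.~Haramaty, P.~Kamath, R.~L. Rivest and M.~Sudan. Optimality of correlated sampling strategies. \emph{Theory of Computing} 16, 2020.

\bibitem{GH} S.~Galhotra and J.~Y. Halpern. Intervention and conditioning in causal Bayesian networks. arXiv:2405.14728, 2024.

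\bibitem{HS} M.~Haugh and R.~Singal. Counterfactual analysis in dynamic latent-state models. In \emph{ICML}, 2023. arXiv:2205.13832.

\bibitem{LM} G.~Lawlor and F.~Morgan. Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms. \emph{Pacific Journal of Mathematics} 166, 1994.

\bibitem{Lew} D.~Lewis. \emph{Counterfactuals}. Blackwell, 1973.

\bibitem{Lor} G.~Lorberbom, D.~D. Johnson, C.~J. Maddison, D.~Tarlow and T.~Hazan. Learning generalized Gumbel-max causal mechanisms. arXiv:2111.06888, 2021.

\bibitem{Mau} T.~Maudlin. The why of the world. \emph{Boston Review}, 2019.

\bibitem{MV} M.~Mirzakhani and J.~Vondr\'ak. Sperner's colorings and optimal partitioning of the simplex. arXiv:1611.08339, 2016.

\bibitem{MJ} R.~Moulton and Y.~Jiang. Maximally consistent sampling and the Jaccard index of probability distributions. arXiv:1809.04052, 2018.

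\bibitem{OS} M.~Oberst and D.~Sontag. Counterfactual off-policy evaluation with Gumbel-max structural causal models. In \emph{ICML}, 2019. arXiv:1905.05824.

\bibitem{Pea} J.~Pearl. \emph{Causality}, second edition. Cambridge University Press, 2009.

\bibitem{Rav} S.~Ravfogel, A.~Svete, V.~Sn{\ae}bjarnarson and R.~Cotterell. Gumbel counterfactual generation from language models. arXiv:2411.07180, 2024.

\bibitem{RR} J.~M. Robins and T.~S. Richardson. Alternative graphical causal models and the identification of direct effects. In \emph{Causality and Psychopathology}. Oxford University Press, 2011.

\bibitem{SY} M.~Saks and L.~Yu. Weak monotonicity suffices for truthfulness on convex domains. In \emph{ACM Conference on Electronic Commerce}, 2005.

\bibitem{SP} I.~Shpitser and J.~Pearl. Complete identification methods for the causal hierarchy. \emph{Journal of Machine Learning Research} 9, 2008.

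\bibitem{TP} J.~Tian and J.~Pearl. Probabilities of causation: bounds and identification. \emph{Annals of Mathematics and Artificial Intelligence} 28, 2000.

\bibitem{Yel} J.~I. Yellott. The relationship between Luce's choice axiom, Thurstone's theory of comparative judgment, and the double exponential distribution. \emph{Journal of Mathematical Psychology} 15, 1977.

\end{thebibliography}

\end{document}
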